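\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Isomorphisms of Twisted Chevalley Groups]{Isomorphisms of Twisted Chevalley Groups of types ${}^2A_\ell$, ${}^2D_\ell$ $(\ell\ge5)$ and ${}^2E_6$ over Commutative Rings without $1/2$}
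\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isomorphisms between adjoint elementary twisted Chevalley groups of type ${}^2A_\ell$, ${}^2D_\ell$ $(\ell\ge5)$ or ${}^2E_6$ over commutative rings with involution. The rings are arbitrary, except that one residue field is excluded in type ${}^2A_6$. In type ${}^2A_\ell$ with $\ell$ odd, all isomorphisms are standard. In the other types they are standard whenever $1$ is a trace, and we describe the nonstandard ones that occur otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The abstract isomorphisms of Chevalley groups over fields were found by Steinberg~\cite{St} and by Borel and Tits~\cite{BT}. Over commutative rings, Petechuk~\cite{Pe1,Pe2} treated the linear and symplectic groups. Bunina~\cite{Bu} treated adjoint Chevalley groups of rank greater than one, assuming in particular that $2$ is invertible for the types $B_\ell$, $C_\ell$ and $F_4$.

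For twisted groups the general results require $1/2$. This is so for the theorems of Golubchik and Mikhalev~\cite{GM} and of Zelmanov~\cite{Ze} on unitary groups, and for Gvozdevsky's theorem~\cite{Gv} on isotropic group schemes. Bunina and Makadiya~\cite{BM1} proved that in type ${}^2A_\ell$ $(\ell\ge5)$ all automorphisms over a local ring with $1/2$ are standard. After handling other types over local rings~\cite{BM2,BM3,BM4}, they classified in~\cite{BM5} the automorphisms in all types of twisted rank at least two over commutative rings with $1/2$ (and $1/3$ for ${}^3D_4$). That paper is the closest predecessor of this one.

Here we remove the hypothesis on $2$ for $\ell\ge5$, and we consider isomorphisms between groups over two different rings. The answer depends on the type (Theorem~\ref{MT1}).
\begin{itemize}
\item In type ${}^2A_\ell$ with $\ell$ odd, every isomorphism is standard, over every ring.
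\item In type ${}^2A_\ell$ with $\ell$ even, the ring isomorphism is accompanied by an isomorphism of the Heisenberg groups that parametrize the short root elements.
\item In type ${}^2D_\ell$, the ring isomorphism is replaced by a map that preserves the norm but need not be multiplicative.
\item In type ${}^2E_6$, the only new factor is the special isogeny of $F_4$, acting on a perfect direct factor of characteristic $2$.
\end{itemize}
If $a+\bar a=1$ for some element $a$, the new factors disappear. In that case, and in the odd unitary case without any condition, we obtain standardness for all isogeny types and all groups between the elementary and the full group (Theorem~\ref{MT2}). The choice $a=1/2$ recovers the standardness theorems of~\cite{BM1}, and those of~\cite{BM5} for $\ell\ge5$. The trivial involution gives the untwisted types $B_m$ $(m\ge4)$, $C_m$ $(m\ge3)$ and $F_4$ over all commutative rings (Corollary~\ref{cor}).

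The plan of the proof is that of~\cite{BM5}, and is close to that of~\cite{Gv}. One passes to residue fields, normalizes the elements $x_\alpha(1)$ locally, descends the conjugating element, and reads off the coefficients. The local normalization in~\cite{BM1} begins by diagonalizing the involutions $h_\alpha(-1)$, which is impossible without $1/2$. We show instead that the images of suitable $x_\alpha(1)$ differ from the identity by matrices of rank one or two, and we build a basis from their images. This gives a vanishing theorem for $H^1$ in every characteristic, to which Weil's rigidity argument~\cite{We} applies. Related deformation arguments for $\SL_n$ appear in~\cite{Do,EM}. Recognizing root subgroups by centralizers is a known device~\cite{ST,BMP}. The facts on normal subgroups that we need are proved by the localization method of Suslin and Taddei~\cite{Su,Ta}. For unitary groups much more is known about them~\cite{Pv,BP}.

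We do not treat the types with $\ell\le4$, nor type ${}^2A_6$ over rings with an invariant ideal of index $2$. Our description is false in the latter case and in type ${}^2D_4$ (Proposition~\ref{sharp}). We also do not decide which nonstandard isomorphisms extend to the full groups.

Section~\ref{sec:prelim} contains the structural facts, and Section~\ref{sec:main} states the results. Section~\ref{sec:outline} reduces Theorem~\ref{MT1} to three steps, which are carried out in Sections~\ref{sec:x1} and~\ref{sec:xt}. The remaining statements are proved in Section~\ref{sec:last}.

\section{Twisted Chevalley Groups}\label{sec:prelim}

\subsection{Notation}
Rings are commutative with $1$. An \emph{involution} of $R$ is an automorphism $\theta\colon r\mapsto\bar r$ with $\theta^2=\mathrm{id}$; the identity is allowed. Its fixed ring is $R_\theta$. Over a local ring, $\equiv$ means congruence modulo the maximal ideal. We put $[x,y]=xyx^{-1}y^{-1}$.

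We fix one of the following types.
\[
\begin{array}{c|cccc}
\text{name}&\text{odd}&\text{even}&D&E\\ \hline
\text{type}&{}^2A_{2m-1}\ (m\ge3)&{}^2A_{2m}\ (m\ge3)&{}^2D_{m+1}\ (m\ge4)&{}^2E_6\\
\Phi_\rho&C_m&B_m&B_m&F_4
\end{array}
\]
Let $G$ be the adjoint Chevalley--Demazure scheme with root system $\Phi$, torus $T$, Lie algebra $\g$ and graph involution $\rho$. Put $\sigma=\rho\theta$ and $G_\sigma(R)=G(R)^\sigma$. As in~\cite{BM1}, an element $\alpha$ of the twisted root system $\Phi_\rho$ is a class of roots of $\Phi$. Let $U_\alpha$ be the product of the root subgroups in this class, and put
\[
X_\alpha(R)=U_\alpha(R)^\sigma=\{x_\alpha(t)\mid t\in R_\alpha\},\qquad E(R)=\langle X_\alpha(R)\mid\alpha\in\Phi_\rho\rangle .
\]
Thus $E(R)$ is the group $E'_{\mathrm{ad},\sigma}(\Phi,R)$ of~\cite{BM1}. For any $\rho$-invariant weight lattice we write $G_{\pi,\sigma}(R)$ and $E_\pi(R)$ for the analogous groups. If $U$ is the unipotent radical of a $\rho$-stable parabolic subgroup containing $T$, then each element of $U(R)^\sigma$ is uniquely an ordered product of elements of the groups $X_\alpha(R)\subseteq U(R)$.

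Outside the even type, a long class is a single root, and $R_\alpha=R_\theta$. A short class is a pair $\{\xi,\bar\xi\}$, with $R_\alpha=R$ and $x_\alpha(t)=x_\xi(t)x_{\bar\xi}(\bar t)$. Up to signs and conjugation of parameters, the nontrivial commutators for $\alpha\ne\pm\beta$ are
\begin{align}
[x_\alpha(t),x_\beta(u)]&=x_{\alpha+\beta}(tu)&&(\text{angle }120^\circ),\tag{C1}\\
[x_\alpha(c),x_\beta(t)]&=x_{\alpha+\beta}(ct)\,x_{\alpha+2\beta}(ct\bar t)&&(\alpha\text{ long, angle }135^\circ),\tag{C2}\\
[x_\alpha(t),x_\beta(u)]&=x_{\alpha+\beta}(tu+\bar t\bar u)&&(\alpha\perp\beta,\ \alpha+\beta\in\Phi_\rho).\tag{C3}
\end{align}

In the odd and even types $G=\PGL_n$ with $n=\ell+1$. We use the basis $e_{\pm1},\dots,e_{\pm m}$, together with $e_0$ in the even type, and we put $\e_{-i}=-\e_i$. Unless stated otherwise, indices $i,j,l$ are nonzero with distinct absolute values. In the odd type the elements for the roots $\e_i-\e_j$ and $2\e_i$ are
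\[
x_{ij}(r)=1+rE_{ij}-\operatorname{sgn}(ij)\bar rE_{-j,-i},\qquad x_i(c)=1+cE_{i,-i}.
\]
In the even type $\sigma$ comes from the hermitian form $\sum_{i\ne0}\bar v_iw_{-i}-\bar v_0w_0$. The elements for $\e_i-\e_j$ and $\e_i$ are
\[
x_{ij}(r)=1+rE_{ij}-\bar rE_{-j,-i},\qquad x_i(t)=1+\bar t_1E_{i0}+t_1E_{0,-i}+t_2E_{i,-i}.
\]
Here $t$ runs over the Heisenberg group $\A(R)=\{(t_1,t_2)\mid t_1\bar t_1=t_2+\bar t_2\}$, in which
\[
t\oplus u=(t_1+u_1,\ t_2+u_2+\bar t_1u_1),\qquad r\cdot t=(rt_1,\ r\bar rt_2).
\]
In this type the labels (C1)--(C3) refer to
\begin{gather}
[x_{ij}(r),x_{jl}(s)]=x_{il}(rs),\tag{C1}\\
[x_{ij}(r),x_j(t)]=x_i(\bar r\cdot t)\,x_{i,-j}(-r\bar t_2),\tag{C2}\\
[x_i(t),x_j(u)]=x_{i,-j}(\bar t_1u_1),\qquad[x_{ij}(r),x_{j,-i}(s)]=x_i(0,rs-\bar r\bar s).\tag{C3}
\end{gather}

Let $\Psi$ be the system $D_m$ of long roots in the even type, and let $\Psi=\Phi_\rho$ otherwise. Put
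\[
u_\alpha=x_\alpha(1),\qquad u_{ij}=x_{ij}(1),\qquad\Gamma=\langle u_\alpha\mid\alpha\in\Psi\rangle\subseteq G(\Z),
\]
and let $\iota\colon\Gamma\to G(A)$ be the natural map for any ring $A$. By (C1) and (C2), the groups $\Gamma$ and $E_\pi(R)$ are perfect. For the same reason, $E_\pi(R)$ is the normal closure of $u_\alpha$ for any root $\alpha$ in a subsystem $A_2$ of $\Psi$.

The principal congruence subgroups satisfy $[G(A,I),G(A,J)]\subseteq G(A,IJ)$. In particular, over an Artinian local ring the elements $g\equiv1$ form a nilpotent group.

\subsection{Centralizers and root subgroups}
For $\delta\in\Phi$, the coroot $\delta^\vee$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ and a parabolic subgroup $P_\delta=L_\delta Q_\delta$ with unipotent radical $Q_\delta$. By~\cite[Proposition~2.1.8]{CGP}, applied repeatedly, any intersection of groups $P_\delta$ is smooth with connected fibres. It is therefore determined by its roots. In $\PGL_n$ we write $P_i$, $Q_i$ when $\delta$ is the root of $E_{i,-i}$. Thus $P_i$ is the stabilizer of the line $\langle e_i\rangle$ and the hyperplane $v_{-i}=0$.

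A matrix over a local ring \emph{has rank $r$} if its image is a direct summand of rank $r$. The following remark removes scalar factors.
\begin{enumerate}[(S)]
\item If $y-1$ has rank $r$ and $y$ acts as a scalar $c$ on a direct summand of rank greater than $r$, then $c=1$. Hence, for $n>2r$, a matrix that commutes with $y$ in $\PGL_n$ commutes with it in $\GL_n$.
\end{enumerate}

\begin{lemma}\label{cent}
\begin{enumerate}[(a)]
\item Over a field $k$ we have $(x_\delta(1)-1)\g=kh_\delta\oplus\g_1\oplus\g_2$, where $h_\delta=[e_\delta,e_{-\delta}]$. The centralizer of $x_\delta(1)$ in $G$ is smooth over $\Z$ and lies in $P_\delta$.
\item In the even type, let $j\ne l$ be different from $\pm i$, with $l=-j$ allowed. Then the centralizer of $u_{\e_i+\e_j}$ and $u_{\e_i+\e_l}$ lies in $P_i$.
\item The centralizer of $\Gamma$ in $G$ is trivial, except in the even type, where it is the group $\mathbb G_m$ that scales $e_0$.
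\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $x_\delta(1)-1$ maps $\g_0$ onto $\g_2$, maps $\g_{-1}$ onto $\g_1$, and sends $e_{-\delta}$ to $h_\delta-e_\delta$, where $h_\delta\neq0$. The centralizer contains the kernel $C$ of the character $\delta$ of $P_\delta$. This kernel is smooth, since $\delta$ is primitive in the root lattice. The two groups have the same geometric points by the Bruhat decomposition, and the same Lie algebras over fields by the first assertion. So their fibres coincide. As $C$ is flat, they are equal.

(b) We may work over a local ring. By (S), an element of the centralizer preserves the images and kernels of the two matrices $u_\alpha-1$. The images meet in $\langle e_i\rangle$, and the kernels span the hyperplane $v_{-i}=0$.

(c) By (a) and (b), the centralizer lies in $P_\delta$ for every $\rho$-fixed root $\delta$, hence in $T$. There the claim is clear.
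\end{proof}

\begin{lemma}\label{graded}
Let $A$ be any ring and $\psi\colon E(R)\to G(A)$ a homomorphism with $\psi(u_\beta)=u_\beta$ for $\beta\in\Psi$. In types $D$ and $E$ it suffices to assume this for long $\beta$. Then $\psi(X_\alpha(R))\subseteq U_\alpha(A)$ for all $\alpha\in\Phi_\rho$.
\end{lemma}

\begin{proof}
In types $D$ and $E$, the group $X_\alpha$ commutes with $u_\beta$ for every long $\beta$ with $(\alpha,\beta)\ge0$. So $\psi(X_\alpha)$ lies in all these $P_\beta$. The long roots orthogonal to $\alpha$ span $\alpha^\perp$, so the intersection is $TU_\alpha$. Write $\alpha=\beta+\gamma$ with $\beta$ long and $\gamma$ of the same length as $\alpha$. The commutator $[u_\beta,\psi(x_\gamma(t))]$ lies in the unipotent radical of a Borel subgroup containing $T$, $U_\beta$ and $U_\gamma$. Now (C1) shows that the $T$-component vanishes for long $\alpha$, and then (C2) shows it for short $\alpha$.

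In the odd and even types, Lemma~\ref{cent}(a),(b) gives $\psi(X_\alpha)\subseteq P_i$ whenever $(\alpha,\e_i)\ge0$. By (C1), an element of $X_{\e_i+\e_j}$ is the commutator of $u_{\e_i+\e_l}\in Q_i$ with an element of $X_{\e_j-\e_l}$. So its image lies in $Q_i$, and by symmetry in $Q_i\cap Q_j=U_{\e_i+\e_j}$. If $\alpha$ is $\e_i$ or $2\e_i$, then $\psi(X_\alpha)\subseteq\bigcap_{j\ne-i}P_j=TU_\alpha$, and (C2) gives $\psi(X_\alpha)\subseteq Q_i$.
\end{proof}

\subsection{Reduction modulo a maximal ideal}\label{subsec:res}
Let $\m$ be a maximal ideal of $R$ and $k=R/\m$. The image $k_0$ of $R_\theta$ in $k$ is a field, since $R$ is integral over $R_\theta$. Let $\bar E_\m$ and $N_\m=N_{\theta\m}$ be the image and the kernel of $E(R)\to G(k)$. We distinguish three kinds of ideals. For each we single out an algebraic group $\mathbf H_\m$ whose elementary subgroup $\bar E^0_\m$ satisfies $\iota(\Gamma)\subseteq\bar E^0_\m\subseteq\bar E_\m$.
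\begin{enumerate}
\item[(U)] \emph{Some $r-\bar r$ lies outside $\m$.} Then $R/(\m\cap\theta\m)$ is a quadratic \'etale $k_0$-algebra. We let $\mathbf H_\m$ be the corresponding split or quasi-split $k_0$-form of $G$. Here $\bar E_\m=\bar E_\m^0$.
\item[(W)] \emph{All $r-\bar r$ lie in $\m$, the type is even, and $\operatorname{char}k=2$.} For $t\in\A(R)$ we have $t_1\in\m$, and the residues of the elements $t_2$ form a $k^2$-subspace $\Lambda_\m\subseteq k$. We put $\mathbf H_\m=\SO_{2m}$ over $k$. The group $\bar E_\m\subseteq\Symp_{2m}(k)$ is generated by $\bar E^0_\m=\Omega^+_{2m}(k)$ and the transvections $1+cE_{i,-i}$ with $c\in\Lambda_\m$.
\item[(R)] \emph{The remaining case.} We let $\mathbf H_\m=G^\rho$ over $k_0$, which is split adjoint of type $\Phi_\rho$. The group $\bar E_\m$ is generated by its long root elements over $k_0$ and its short root elements over $k$. We have $k^2\subseteq k_0$, and $k_0=k$ unless $\operatorname{char}k=2$.
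\end{enumerate}
In case (U), and in case (R) with $\operatorname{char}k\ne2$, we have used that all parameters lift to $R$. Indeed, there is $a\in R$ with $s=a+\bar a\in1+\m$. Fixed elements then lift to traces, and Heisenberg parameters lift to elements $r\cdot(s,sa)\oplus(0,b-\bar b)$.

\emph{The group $\bar E_\m$ is simple.} This is classical when $\bar E_\m=\bar E^0_\m$. Otherwise $\bar E_\m$ is a group of mixed type (cf.~\cite[10.3]{Ti2}). Its short parameters fill $k$, and its long parameters form a nonzero $k^2$-subspace, which is closed under inversion and is a field in case (R). Hence the elements $x_\alpha(c)x_{-\alpha}(c^{-1})x_\alpha(c)$ permute the root groups, and these form an RGD system~\cite[\S7.8]{AB}. By Tits's criterion~\cite{Ti1}, a perfect group generated by the nilpotent root groups of an irreducible spherical RGD system is simple modulo its centre. The centre is trivial by Lemma~\ref{cent}(c).

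\subsection{Normal subgroups}
Indeterminates are fixed by $\theta$. For a ring $A$ with involution, let $E_N\subseteq E(A[X])$ be generated by the elements $x_\alpha(X^N\cdot t)$ with $t\in A[X]_\alpha$. Put $\mathcal E=\{y\in E(A[X])\mid y(0)=1\}$.

\begin{lemma}\label{dil}
Let $\Sigma\subseteq R_\theta$ be multiplicative and $A=\Sigma^{-1}R$.
\begin{enumerate}[(a)]
\item For $h\in E(A)$ and $N\ge1$ there is $N'$ with $hE_{N'}h^{-1}\subseteq E_N$.
\item Let $y\in\mathcal E$. For all large $N$ and all sufficiently divisible $s\in\Sigma$, the element $y((sX)^N)$ is the image of some $\tilde y\in E(R[X])$ with $\tilde y(0)=1$.
\item If $y,y'\in G(R[X])$ agree at $X=0$ and over $A[X]$, then $y(sX)=y'(sX)$ for some $s\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $h\in X_\alpha(A)$. For $\beta\ne-\alpha$, the element $hx_\beta(X^{2N}\cdot t)h^{-1}$ is a product of root elements with coordinates divisible by $X^{2N}$, so it lies in $E_N$. By (C1) or (C2), the element $x_{-\alpha}(X^{6N}\cdot t)$ is a product of elements $x_\beta(X^{2N}\cdot t')$ with $\beta\ne\pm\alpha$. So $N'=6N$ works.

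(b) The element $y$ is a product of $E(A)$-conjugates of root elements that are trivial at $X=0$. By (a), $y(X^N)\in E_1$ for large $N$. Substituting $sX$ for $X$ clears the denominators. A further such substitution makes the equations defining the parameter sets hold over $R$.

(c) The coordinates of $y$ and $y'$ differ by polynomials without constant term whose coefficients are $\Sigma$-torsion.
\end{proof}

\begin{prop}\label{normal}
Let $U'$ be the unipotent radical of a $\sigma$-stable Borel subgroup $B'$ of $G_R$. If $y\in U'(R[X])^\sigma$ and $y(0)=1$, then $y\in E(R[X])$. In particular, $E(R)$ is normal in $G_\sigma(R)$.
\end{prop}

\begin{proof}
Let $\p$ be a maximal ideal of $R_\theta$ and $A=R_\p$. Let $B=TU$ and $TU^-$ be the standard opposite Borel subgroups. Suppose that $A$ is local. The reduction of $B'$ lies in the Bruhat cell of a $\rho$-fixed element of the Weyl group. This element has a $\rho$-fixed representative $w\in G(\Z)$, which permutes the groups $X_\alpha$. The point $B'$ lies in the $\sigma$-stable chart $wU^-$ of $G/B$, so $B'$ is the conjugate of $B$ by an element of $wU^-(A)^\sigma$. If $A$ has two maximal ideals, then $E(A)$ is transitive on the Borel subgroups over the residue field. After conjugation by $E(A)$, the same argument applies with $w=1$. In both cases $y\in E(A[X])$.

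The elements $c\in R_\theta$ with $y(Y+cZ)y(Y)^{-1}\in E(R[Y,Z])$ form an ideal. Apply Lemma~\ref{dil}(b),(c) over $R[Y,Z]$ to $y(Y+XZ)y(Y)^{-1}$, and put $X=1$. This shows that the ideal is contained in no $\p$. So it contains $1$, and we put $Y=0$. For the last claim take $y=gx_\alpha(X\cdot t)g^{-1}$.
\end{proof}

\begin{prop}\label{max}
Every proper normal subgroup of $E(R)$ lies in some $N_\m$. Hence the groups $N_\m$ are exactly the maximal normal subgroups.
\end{prop}

\begin{proof}
Let $H$ be normal and contained in no $N_\m$. Let $P$ be $P_1$ in the even type and the standard Borel subgroup otherwise. Let $U^\pm$ be the unipotent radicals of $P$ and its opposite. Some $w\in\Gamma$ interchanges $U^+$ and $U^-$.

Fix $\m$, and put $\p=\m\cap R_\theta$ and $A=R_\p$. Since $\bar E_\m$ is simple, some $g\in H$ is congruent to $w$ modulo $\m$, and hence modulo $\theta\m$. Over $A$ we then have $g=vwp$ with $v\in U^+(A)^\sigma$ and $p\in P(A)^\sigma$.

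Let $\mathcal H$ be the normal subgroup of $\mathcal E$ generated by $[g,\mathcal E]$, and let $\mathcal U^\pm=\mathcal E\cap U^\pm(A[X])$. Then
\[
v\,\mathcal U^-v^{-1}=g\,\mathcal U^+g^{-1}\subseteq\mathcal H\,\mathcal U^+,\qquad v\,\mathcal U^+v^{-1}=\mathcal U^+ .
\]
By (C1) and (C2), the group $\langle\mathcal U^+,\mathcal U^-\rangle$ contains $E_2$. So Lemma~\ref{dil}(a) gives $E_N\subseteq\mathcal H\,\mathcal U^+$ for some $N$. Thus $E_N$ is nilpotent modulo $\mathcal H$.

Fix a root $\alpha$ in a subsystem $A_2$. By (C1), we get $x_\alpha(X^M)\in\mathcal H$ for some $M$. That is, $x_\alpha(X^M)=\prod y_i[g,z_i]^{\pm1}y_i^{-1}$ with $y_i,z_i\in\mathcal E$. Apply Lemma~\ref{dil}(b),(c) and put $X=1$. We obtain $x_\alpha(s)\in H$ for some $s\in R_\theta\setminus\p$. The set $\{c\in R_\theta\mid x_\alpha(c)\in H\}$ is an ideal by (C1), and it lies in no $\p$. Hence $u_\alpha\in H$ and $H=E(R)$.
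\end{proof}

\section{The Isomorphisms and the Main Theorems}\label{sec:main}

Let $R$ and $S$ be rings with involution. Ring isomorphisms are always required to commute with the involutions.

\subsection{Standard isomorphisms}
A ring isomorphism $\mu\colon R\to S$ acts on matrix entries. An element $g\in G_\sigma(S)$ acts on $G_{\pi,\sigma}(S)$ by an automorphism $i_g$, which combines the inner and diagonal factors. An isomorphism from a subgroup of $G_{\pi,\sigma}(R)$ to a subgroup of $G_{\pi,\sigma}(S)$ is \emph{standard} if it has the form $x\mapsto\chi(x)\,i_g(\mu(x))$, where $\chi$ is a homomorphism into the centre of $G_{\pi,\sigma}(S)$.

\subsection{Heisenberg isomorphisms in the even type}\label{subsec:heis}
A \emph{hermitian line} is an invertible $S$-module $L$ with a nondegenerate hermitian form $\langle\ ,\ \rangle$, antilinear in the first variable. Replace $Se_0$ by $L$, and $\bar t_1u_1$ by $\langle t_1,u_1\rangle$, in the definitions above. This gives a hermitian module $V_L=S^{2m}\oplus L$, a group $\A(L)\subseteq L\times S$, and an elementary group $E(L)$ of automorphisms of the algebra $\End V_L$.

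The relations (C1)--(C3) persist. Locally on $\Spec S_\theta$, a diagonal similitude identifies $V_L$ with the standard module and matches the root subgroups. So Lemma~\ref{graded} and Proposition~\ref{normal} hold for $E(L)$, with the same proofs. Let $g\colon\End V_L\to M_{2m+1}(S)$ be an isomorphism of $S$-algebras that respects the adjoint involutions. Proposition~\ref{normal}, applied on both sides, shows that $g$ induces an isomorphism $i_g\colon E(L)\to E(S)$.

A \emph{Heisenberg isomorphism} is a pair $(\mu,\nu)$ consisting of a ring isomorphism $\mu\colon R\to S$ and a group isomorphism $\nu\colon\A(R)\to\A(L)$ such that
\[
\nu(t)=(\nu_1(t),\mu(t_2)),\qquad\nu_1(r\cdot t)=\mu(r)\nu_1(t),\qquad\nu_1(0,r-\bar r)=0 .
\]

\begin{lemma}\label{heis}
The rules $x_{ij}(r)\mapsto x_{ij}(\mu r)$ and $x_i(t)\mapsto x_i(\nu t)$ define an isomorphism $(\mu,\nu)\colon E(R)\to E(L)$.
\end{lemma}

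\begin{proof}
Since $\nu$ is a homomorphism, $\nu_1$ is additive and $\langle\nu_1t,\nu_1u\rangle=\mu(\bar t_1u_1)$. For an isotropic vector $v\in R^{2m+1}$ put
\[
\tilde v=\Bigl(v_0,\sum_{i>0}\bar v_{-i}v_i\Bigr)\in\A(R),\qquad\Theta(v)=\sum_{i\ne0}\mu(v_i)e_i+\nu_1(\tilde v)\in V_L .
\]
Modulo the elements $(0,r-\bar r)$, the matrix $x_{ij}(r)$ does not change $\tilde v$, and $x_i(t)$ replaces it by $(v_{-i}\cdot t)\oplus\tilde v$. Hence $\Theta$ intertwines each generator with its proposed image.

Suppose a word in the generators equals a scalar $c$, so that $c^{2m+1}=1$. The image word multiplies every $e_i$ with $i\ne0$ by $\mu(c)$. It is unitary of determinant $1$, so it acts on $L$ by $\mu(c)^{-2m}=\mu(c)$. Thus the map is well defined. The same argument gives its inverse.
\end{proof}

\subsection{Norm isomorphisms in type $D$}
A \emph{norm isomorphism} is an additive bijection $\mu\colon R\to S$ such that
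\begin{equation}\label{norm}
\mu(1)=1,\quad\mu(\bar t)=\overline{\mu(t)},\quad\mu(ct)=\mu(c)\mu(t),\quad\mu(t\bar t)=\mu(t)\overline{\mu(t)}\qquad(c\in R_\theta,\ t\in R).
\end{equation}

\begin{lemma}\label{normlem}
In type $D$, the rule $x_\alpha(t)\mapsto x_\alpha(\mu t)$ defines an isomorphism $\mu\colon E(R)\to E(S)$.
\end{lemma}

\begin{proof}
Let $\sigma$ act semilinearly on the natural module of $\SO_{2m+2}(R)$, interchanging $e_{m+1}$ and $e_{-m-1}$. The fixed vectors form the quadratic $R_\theta$-module $R_\theta^{2m}\oplus R$, with the form $\sum_{i=1}^mv_iv_{-i}+t\bar t$. The root elements act on it as Eichler transformations, and $\mu$ intertwines them with their proposed images.

It remains to see that an element $y\in\SO_{2m+2}(R)$ acting on this module as a scalar $c$ equals $c$. We have $c^2=1$, and $cy$ fixes $e_{\pm1},\dots,e_{\pm m}$. So $cy$ lies in the diagonal group $\SO_2$. It also fixes $e_{m+1}+e_{-m-1}$, so $cy=1$.
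\end{proof}

\subsection{Special automorphisms in type $E$}
Let $\tau$ be the angle-preserving involution of the root system $F_4$ that reverses the Dynkin diagram. In characteristic $2$ the special isogeny $\tau$ of $F_4=G^\rho$ sends $x_\alpha(t)$ to $x_{\tau\alpha}(t)$ for long $\alpha$, and to $x_{\tau\alpha}(t^2)$ for short $\alpha$. For an $\F_2$-algebra $A$ we put $\iota^\tau=\tau\iota\colon\Gamma\to G(A)$.

The maps $\iota$ and $\iota^\tau$ are not conjugate over any field. Indeed, $u_\alpha$ is a \emph{root element} of $G$ (that is, geometrically conjugate to some $x_\xi(1)$) for long $\alpha$, but not for short $\alpha$.

Let $e\in S_\theta$ be an idempotent, possibly zero, such that $eS$ is a perfect $\F_2$-algebra with trivial involution. The \emph{special automorphism} $\tau_e$ of $E(S)=E(eS)\times E((1-e)S)$ is $\tau$ on the first factor and the identity on the second.

\subsection{The main theorems}

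\begin{thm}\label{MT1}
Let $R$ and $S$ be commutative rings with involution. The isomorphisms $E(R)\to E(S)$ are exactly the following maps.
\begin{enumerate}[(a)]
\item In type ${}^2A_\ell$ with $\ell\ge5$ odd: the maps $i_g\circ\mu$, where $g\in G_\sigma(S)$ and $\mu$ is a ring isomorphism.
\item In type ${}^2A_\ell$ with $\ell\ge6$ even: the maps $i_g\circ(\mu,\nu)$, with $L$, $g$ and $(\mu,\nu)$ as in Section~\ref{subsec:heis}. For $\ell=6$ we assume that $R$ has no $\theta$-invariant ideal of index $2$.
\item In type ${}^2D_\ell$ with $\ell\ge5$: the maps $i_g\circ\mu$, where $g\in G_\sigma(S)$ and $\mu$ is a norm isomorphism.
\item In type ${}^2E_6$: the maps $i_g\circ\tau_e\circ\mu$, where $g\in G_\sigma(S)$, $\tau_e$ is special, and $\mu$ is a ring isomorphism.
\end{enumerate}
\end{thm}

\begin{thm}\label{MT2}
Let the type be ${}^2A_\ell$, ${}^2D_\ell$ $(\ell\ge5)$ or ${}^2E_6$. Unless it is ${}^2A_\ell$ with $\ell$ odd, assume that the equation $a+\bar a=1$ is solvable in $R$ and in $S$. Let
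\[
E_\pi(R)\subseteq H\subseteq G_{\pi,\sigma}(R),\qquad E_\pi(S)\subseteq H'\subseteq G_{\pi,\sigma}(S)
\]
be subgroups. Then every isomorphism $H\to H'$ is standard.
\end{thm}

For $\theta=\mathrm{id}$, outside the even type, $E(R)$ is the untwisted group of type $\Phi_\rho$, and norm isomorphisms are ring isomorphisms. So Theorem~\ref{MT1} has the following consequence. For type $C_m$, compare~\cite{Pe2}.

\begin{cor}\label{cor}
Let $\Delta$ be $B_m$ $(m\ge4)$, $C_m$ $(m\ge3)$ or $F_4$, and let $R$, $S$ be arbitrary commutative rings. Every isomorphism $E_{\mathrm{ad}}(\Delta,R)\to E_{\mathrm{ad}}(\Delta,S)$ is composed of a ring isomorphism, a special automorphism (for $F_4$ only), and conjugation by an element of $G_{\mathrm{ad}}(\Delta,S)$.
\end{cor}

\begin{prop}\label{sharp}
\begin{enumerate}[(a)]
\item In each type ${}^2A_{2m}$ $(m\ge3)$ and ${}^2D_\ell$ $(\ell\ge5)$, there is a finite local ring $R$ with $\theta\ne\mathrm{id}$ such that $E(R)$ has a nonstandard automorphism.
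\item In type ${}^2A_6$, the conclusion of Theorem~\ref{MT1}(b) fails for $R=S=\Z/4$.
\item The conclusion of Theorem~\ref{MT1}(c) fails for $\ell=4$.
\end{enumerate}
\end{prop}

\section{Outline of the Proof of Theorem~\ref{MT1}}\label{sec:outline}

We have seen that the listed maps are isomorphisms. Conversely, let $\varphi\colon E(R)\to E(S)$ be an isomorphism. Let $\n$ be a maximal ideal of $S$, and let $K$ be an algebraic closure of $S/\n$. By Proposition~\ref{max}, $\varphi^{-1}(N_\n)=N_\m$ for some $\m$. So $\varphi$ induces an isomorphism $\bar\varphi\colon\bar E_\m\to\bar E_\n\subseteq G(K)$.

\begin{lemma}\label{field}
The ideals $\m$ and $\n$ are of the same kind. After possibly replacing $\m$ by $\theta\m$, there is an embedding $f\colon R/\m\to K$ such that $\bar\varphi|_{\bar E^0_\m}$ is $G(K)$-conjugate to one of the following maps:
\begin{enumerate}[(i)]
\item $f$;
\item $f\circ\tau$, where the type is $E$, the kind is \textup{(R)}, and $\operatorname{char}K=2$;
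\item $f\circ\eta$, where the type is ${}^2A_8$, the kind is \textup{(W)}, $\Lambda_\n=0$, and $\eta$ is a triality automorphism of $\Omega_8^+$.
\end{enumerate}
For kind \textup{(R)} the conjugating element may be taken in $G^\rho(K)$.
\end{lemma}

\begin{proof}
On $E(R)$ we have $\rho=\theta$, so the graph automorphism of $G$ can be absorbed into $\m$ and $f$. In kind (W), the graph involution of $\Omega^+_{2m}$ is conjugation in $G$.

Suppose the groups are finite. For a fixed type, the groups listed in Section~\ref{subsec:res} have no exceptional isomorphisms among them~\cite[\S\S2.9, 5.1]{KL}. Each of their automorphisms is a product of inner, diagonal, field and graph automorphisms~\cite[Theorems~30 and~36]{St}. This gives the lemma.

Suppose the groups are infinite. We use the following case of~\cite[Theorem~8.1]{BT}. Let $\mathbf H$ be a simply connected, absolutely almost simple, isotropic group over an infinite field. Then a homomorphism with dense image from its elementary subgroup to an almost simple $K$-group is a field embedding followed by a special isogeny.

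The closure $Z$ of $\bar\varphi(\bar E_\m^0)$ is connected, perfect and nontrivial. By the theorem, each simple quotient of $Z$ is isogenous to $\mathbf H_\m$. So the characteristics agree, and $\dim\mathbf H_\m\le\dim Z$. The closure of $\bar E_\n$ is $\mathbf H_\n$, except in kind (W) with $\Lambda_\n\ne0$, where it is $\Symp_{2m}$. The same facts hold for $\bar\varphi^{-1}$, so the kinds agree. In kinds (U) and (R) we get $Z=\mathbf H_\n$. The isogeny is then central, except possibly for $F_4$ in characteristic $2$. This gives (i) or (ii).

In kind (W), the group $Z\subseteq\Symp_{2m}$ has rank at most $m$, so $Z/R_u(Z)$ is almost simple of type $D_m$. Up to Frobenius twist, its nontrivial irreducible modules of dimension at most $2m$ are the natural module and, for $m\le4$, the half-spin modules~\cite{Lu}. For $m=3$ a half-spin module cannot occur in the self-dual module $K^6$, since its dual would occur too. So $Z$ is irreducible on $K^{2m}$, and hence almost simple. The theorem now gives $f$ or, for $m=4$, $f\circ\eta$.

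In the latter case consider the elements $u_\alpha$ with $(\alpha,\e_1)\ge0$. Only scalars commute with them on a half-spin module, because its two non-isomorphic $D_3$-summands are linked by $u_{\e_1+\e_2}$. So $\bar\varphi$ kills the transvections $1+cE_{1,-1}$, and $\Lambda_\m=0$. Then $\bar E_\n$ has closure $Z\ne\Symp_8$, so $\Lambda_\n=0$.
\end{proof}

\subsection{Reduction to key steps}
Call $\n$ \emph{special} in case (ii). Theorem~\ref{MT1} follows from three steps.

\smallskip
\noindent\textbf{Step 1.} Show that case (iii) does not occur, and that $2=0$ in $S_\n$ in case (ii). Show that, over some faithfully flat $S_\n$-algebra, $\varphi\iota$ is conjugate to $\iota$ in case (i) and to $\iota^\tau$ in case (ii).

\smallskip
\noindent\textbf{Step 2.} Find $g$ as in the theorem and a $\theta$-invariant decomposition $S=S_1\times S_2$, with $S_2=0$ outside type $E$. They should be such that $\psi=i_g^{-1}\varphi$ satisfies $\psi\iota=\iota$ over $S_1$ and $\psi\iota=\iota^\tau$ over $S_2$.

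\smallskip
\noindent\textbf{Step 3.} Show that $\psi$ is $\mu$, $(\mu,\nu)$ or $\tau_e\circ\mu$, according to the type.

\subsection{A lifting lemma}\label{subsec:lift}
For Step~1, choose a flat local extension $S'$ of $S_\n$ with residue field $K$ \cite[Tag~03C3]{Sta}. Lift the conjugating element of Lemma~\ref{field} to $G(S')$ and conjugate by it. We obtain $\psi\colon E(R)\to G(S')$ whose reduction is exactly (i), (ii) or (iii) on $\bar E^0_\m$.

The image of a finitely generated subgroup lies in $G(A_0)$, where $A_0$ is the localization of a finitely generated subring of $S'$ at the prime under the maximal ideal. The ring $A_0$ is Noetherian, so $S'\otimes_{A_0}\hat A_0$ is faithfully flat over $S_\n$. It therefore suffices to prove conjugacy over the completion $\hat A_0$.

\begin{lemma}\label{lift}
Let $\Gamma'$ be a finitely generated group and $\iota'\colon\Gamma'\to G(\Z)$ a homomorphism with image $\Gamma$. Let $A_0$ be a Noetherian local ring with residue field $k$, and let $\psi\colon\Gamma'\to G(A_0)$ satisfy $\psi\equiv\iota'$. If $\psi$ is conjugate to $\iota'$ over every Artinian quotient of $A_0$, then it is so over $\hat A_0$. This hypothesis holds if $H^1(\Gamma',\g_k)=0$.
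\end{lemma}

\begin{proof}
Let $J$ be the maximal ideal. The conjugating elements over $A_0/J^N$ form a coset of the centralizer of $\Gamma$, which is smooth by Lemma~\ref{cent}(c). So the transition maps between these sets are onto, and their limit is nonempty.

If $\psi=\iota'$ modulo $J^N$, then $\gamma\mapsto\psi(\gamma)\iota'(\gamma)^{-1}$ defines a cocycle with values in $\g_k\otimes J^N/J^{N+1}$. If this is a coboundary, a conjugation makes $\psi=\iota'$ modulo $J^{N+1}$.
\end{proof}

\section{The Images of \texorpdfstring{$x_\alpha(1)$}{x(1)}}\label{sec:x1}

Until Section~\ref{subsec:descent}, $A$ is an Artinian local ring with residue field $k$. We use Fitting's lemma in the following form.
\begin{enumerate}[(F)]
\item For $t\in\GL_n(A)$ and large $N$ we have $A^n=\ker(t-1)^N\oplus\im(t-1)^N$. This is the only $t$-stable decomposition that lifts the analogous one over $k$. Hence it is preserved by every $g$ with $gtg^{-1}=ct$, $c\equiv1$.
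\end{enumerate}
We also use that a group of matrices whose reduction is absolutely irreducible spans the full matrix algebra, by Burnside's theorem and Nakayama's lemma.

\subsection{Two matrix lemmas}
In the first lemma the $u_{ij}$ are the matrices of the odd type or of the even type. In the latter case the coordinate $e_0$ may be omitted.

\begin{lemma}\label{shape}
Let $m\ge3$, and let $y_{ij}=1+N_{ij}\in\GL_n(A)$ satisfy $y_{ij}\equiv u_{ij}$. Suppose that in $\PGL_n(A)$ they satisfy the relations $[y_{ij},y_{jl}]=y_{il}$ and $y_{-j,-i}=y_{ij}^{\pm1}$ of the $u_{ij}$. Suppose that every nonzero entry of $N_{ij}$ lies in row $i$ or $-j$ and in column $j$ or $-i$. Then a diagonal matrix $d\equiv1$ conjugates each $y_{ij}$ to $u_{ij}$.
\end{lemma}

\begin{proof}
All matrices in these relations fix $e_i$, so the relations hold in $\GL_n(A)$. We have $N_{ij}^2=N_{il}N_{ij}=N_{il}N_{jl}=0$. Hence
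\[
N_{-j,-i}=\pm N_{ij},\qquad N_{il}=N_{ij}N_{jl}-N_{jl}N_{ij}.
\]
So the entry $(i,-i)$ of $N_{il}$ vanishes, and by the first relation so does the entry $(-l,l)$. Let $a_{ij}\equiv1$ be the entry $(i,j)$ of $N_{ij}$. These elements determine all $N_{ij}$. They satisfy $a_{ij}a_{jl}=a_{il}$, and therefore $a_{ij}a_{ji}=1$. Thus they form a $1$-cocycle on the boundary of the cross-polytope with vertices $\pm1,\dots,\pm m$. This sphere is simply connected, so $a_{ij}=d_i/d_j$ with $d_i\equiv1$.
\end{proof}

Let $\St_m$ be the Steinberg group of type $D_m$ over $\Z$. It is generated by the $u_{ij}=u_{-j,-i}^{-1}$, subject to the commutator relations. It acts on $A^n$ for $n\in\{2m,2m+1\}$ as in the even type. Let $V_0\subseteq k^n$ be spanned by the basis vectors other than $e_{\pm1},e_{\pm2}$.

\begin{lemma}\label{key}
Let $m\ge3$ and $n\ge7$. Let $\psi\colon\St_m\to\PGL_n(A)$ be a homomorphism with $\psi(u_\alpha)\equiv u_\alpha$, and put $z=\psi(u_{1,-2})$. Assume the following.
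\begin{enumerate}
\item[\textup{(H1)}] A lift of $z$ acts as a scalar on a direct summand $M_0$ of $A^n$ that lifts $V_0$.
\item[\textup{(H2)}] The centralizer of $z$ has subgroups $\Delta_0,\Delta_1$ whose reductions act on $\langle e_1,e_2\rangle$ by scalars, such that $\psi(u_{ij})\in\Delta_1\subseteq[\Delta_0,\Delta_1]$ for $i=1,2$ and $|j|\ge3$.
\end{enumerate}
Then a matrix congruent to $1$ conjugates each $\psi(u_\alpha)$ to $u_\alpha$.
\end{lemma}

\begin{proof}
\emph{Choice of representatives.} Let $y$ be the lift of $z$ that fixes $M_0$ pointwise. The elements $u_{13}=[u_{12},u_{23}]$ and $u_{23}=[u_{21},u_{13}]$ are commutators in the centralizer of $u_{1,-2}$. So lifts of their images commute with $y$ in $\GL_n(A)$. Hence $y$ fixes $M_0+\psi(u_{13})M_0+\psi(u_{23})M_0$, whose reduction has dimension $n-2$. Since $y\equiv u_{1,-2}$, the matrix $y-1$ has rank $2$.

By conjugation, each $\psi(u_\alpha)$ has a lift $y_\alpha=1+N_\alpha$ with $N_\alpha$ of rank $2$. By (S) this lift is unique, and lifts of commuting elements commute. The matrices $y_{ij}$ and $y_{jl}$ fix a common direct summand of rank $n-4\ge3$. So (S) also gives $[y_{ij},y_{jl}]=y_{il}$.

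\emph{Products of the $N_\alpha$.} By (S), the centralizer of $z$ preserves $W=\im(y-1)$. The images of $\Delta_0$ and $\Delta_1$ in $\PGL(W)$ lie in a nilpotent group. So by (H2) the image of $\Delta_1$ is trivial. Thus $y_{1j}$ and $y_{2j}$ act on $W$ as scalars for $|j|\ge3$. The relations
\[
y_{1j}=[y_{12},y_{2j}],\qquad y_{2j}=[y_{21},y_{1j}],\qquad y=[y_{13},y_{2,-3}^{-1}]
\]
show that these matrices and $y$ act trivially on $W$. By conjugation,
\begin{equation}\label{NN}
N_\beta N_\alpha=0\qquad\text{whenever }(\alpha,\beta)>0 .
\end{equation}

\emph{The new basis.} The matrix $N_{\e_1-\e_2}N_{\e_1+\e_2}=N_{\e_1+\e_2}N_{\e_1-\e_2}$ reduces to $\pm E_{1,-1}$. Choose $v_1\equiv e_1$ in its image. By \eqref{NN}, $v_1$ is fixed by $y_\beta$ for $\beta=\e_1\pm\e_j$ $(j\ge2)$ and for $\beta=\pm\e_2\pm\e_j$ $(j\ge3)$. Taking commutators, we see that it is fixed by all $y_\beta$ with $(\beta,\e_1)\ge0$. Conjugation by the Weyl elements of $D_{m-1}$, which fix $v_1$, shows that $v_1\in\im N_{\e_1+\e_j}$ for all $j$. Define $v_i$ in the same way for every $i\ne0$. Then $N_{\e_i+\e_j}$ has image $\langle v_i,v_j\rangle$ and kills all the vectors just defined except $v_{-i}$ and $v_{-j}$.

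If $n=2m+1$, apply the same argument to the transposed matrices. It shows that the rows of all $N_\alpha$ lie in one direct summand of rank $2m$. So some $v_0\equiv e_0$ is killed by all $N_\alpha$. Lemma~\ref{shape} now applies in the basis $(v_i)$.
\end{proof}

\subsection{Vanishing of cohomology}
Let $k$ be any field and $k[\epsilon]$ the ring of dual numbers.

\begin{lemma}\label{H1D}
Let $m\ge4$ and $V=k^{2m}$. Then $H^1(\St_m,V)=H^1(\St_m,\End V)=0$.
\end{lemma}

\begin{proof}
Let $D$ be generated by the $u_{ij}$ with $|i|,|j|\ge3$. It is absolutely irreducible on $V_0$.

Let $c$ be a cocycle with values in $V$. If $g$ commutes with $u=u_{1,-2}$, then $(g-1)c(u)=(u-1)c(g)\in\langle e_1,e_2\rangle$. The group $\langle D,u_{12},u_{21}\rangle$ fixes no nonzero vector of $V/\langle e_1,e_2\rangle$. So $c(u)\in\langle e_1,e_2\rangle$. By symmetry we may write $c(u_{ij})=a_{ij}e_i-a_{-j,-i}e_{-j}$. The relation $u_{ij}u_{jl}=u_{il}u_{jl}u_{ij}$ gives
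\[
c(u_{il})=(u_{ij}-1)c(u_{jl})-(u_{jl}-1)c(u_{ij})=a_{jl}e_i-a_{-j,-i}e_{-l}.
\]
So $a_{il}=a_l$ does not depend on $i$, and $c$ is the coboundary of $\sum a_le_l$.

A cocycle with values in $\End V$ is a lift $\psi\colon\St_m\to\GL_{2m}(k[\epsilon])$ of the natural representation. Put $t=u_{12}u_{21}^{-1}$. Then $t-1$ vanishes on $V_0$. It is invertible on $\langle e_{\pm1},e_{\pm2}\rangle$, because $t^2-t+1=0$ there. By (F) we obtain a lift $M_0$ of $V_0$ that is stable under $\psi(u)$ and $\psi(D)$. Since $\psi(D)$ spans $\End M_0$, condition (H1) holds. Condition (H2) holds by (C1), with $\Delta_0$ the image of $D$ and $\Delta_1$ generated by the required elements. By Lemma~\ref{key}, a conjugate of $\psi$ differs from the natural representation by a character. This character is trivial, since $\St_m$ is perfect.
\end{proof}

\begin{prop}\label{H1}
In every type except ${}^2A_6$ we have $H^1(\Gamma,\g_k)=0$.
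\end{prop}

\begin{proof}
\emph{The even type, $m\ge4$.} Here $\Gamma$ is a quotient of $\St_m$, and $\g_k\cong\End V\oplus V\oplus V$. So Lemma~\ref{H1D} applies.

In the other types, let $\psi\colon\Gamma\to G(k[\epsilon])$ satisfy $\psi\equiv\iota$. We must conjugate it to $\iota$ by an element congruent to $1$.

\smallskip
\emph{The odd type.} Here $\Gamma$ is the image of $\Symp_{2m}(\Z)$. For a primitive $w\in\Z^{2m}$ let $T_w$ be the symplectic transvection along $w$, and put $t_i=T_{e_i}T_{e_{-i}}$. Apply (F) to a lift of $\psi(t_2\cdots t_m)$. We get a decomposition $B\oplus M$ that lifts $\langle e_{\pm1}\rangle\oplus\langle e_j:|j|\ge2\rangle$ and is stable under $\psi(T_{e_{\pm1}})$. It is therefore also the decomposition attached to $\psi(t_1)$. Hence it is stable under $\psi(T_w)$ for $w\in\langle e_j:|j|\ge2\rangle$.

A lift $y$ of $\psi(T_{e_1})$ acts on $M$ as $1+\epsilon Y$. For $w$ as above we have $T_wY-YT_w=c_wT_w$ with $c_w\in k$. The left side has rank at most $2<2m-2$, so $c_w=0$. Thus $Y$ is scalar, and we may assume that $y$ fixes $M$ pointwise. The element $u_{12}=[u_{13},u_{32}]$ is a commutator in the centralizer of $T_{e_1}$. So $y$ also fixes $\psi(u_{12})M$, and $y-1$ has rank $1$.

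By conjugation, each $\psi(T_w)$ has a lift $1+v_w\otimes f_w$ with $v_w\equiv w$. If $w,w'$ are orthogonal and independent over $k$, these lifts commute by (S), whence $f_w(v_{w'})=0$. Fix $i,j,l$. The vectors $v_{e_i}$, $v_{e_j}$, $v_{e_i+e_j}$ are killed by the $2m-2$ forms
\[
f_{e_i+e_l},\qquad f_{e_j+e_l},\qquad f_{e_p}\quad(|p|\ne|i|,|j|),
\]
which are independent over $k$. So any two of the three vectors span the same plane. In particular $f_{e_i}(v_{e_i})=0$.

In the basis $(v_{e_i})$ we therefore have $\psi(x_i(1))=x_i(b_i)$ for some $b_i$. Moreover, the images of the elements $u_{i,-j}^{\pm1}=T_{e_i+e_j}T_{e_i}^{-1}T_{e_j}^{-1}$ have the shape required in Lemma~\ref{shape}. After a diagonal conjugation, $\psi(u_{ij})=u_{ij}$. Then (C2) gives $b_i=1$.

\smallskip
\emph{Types $D$ and $E$.} Put $m=4$ in type $E$. The long $u_\alpha$ define a map $\St_m\to\Gamma$. We first show that $H^1(\St_m,\g_k)=0$.

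In type $D$ we have $\g_k\cong V\oplus\mathfrak{go}(V)\oplus V$. The quotient $\End V/\mathfrak{go}(V)$ is the space of quadratic forms on $V$ modulo the standard form $q$. Since $\St_m$ is perfect, an invariant class consists of invariant forms. After subtracting a multiple of $q$, an invariant form has zero polarization. It is then additive and vanishes on all vectors $gv-v$, so it is zero. Hence $H^1(\mathfrak{go}(V))$ embeds in $H^1(\End V)=0$.

In type $E$, the $\rho$-fixed roots form a subsystem $D_4$, which lies in a Levi subsystem $D_5$. So $\g_k$ has a filtration whose factors are the trivial module, the adjoint Lie algebra of type $D_5$, and four half-spin modules of $D_4$. All of them have zero $H^1$: by perfectness, by the preceding paragraph, and by triality and Lemma~\ref{H1D}, respectively.

We may thus assume that $\psi(u_\beta)=u_\beta$ for long $\beta$. Lemma~\ref{graded}, applied to $\Gamma=E(\Z)$, gives $\psi(u_\alpha)\in U_\alpha$ for all $\alpha$. Conjugate by an element of $T$ so that the set $\Sigma=\{\alpha\mid\psi(u_\alpha)=u_\alpha\}$ contains the simple roots. If $\alpha,\beta\in\Sigma$ are not opposite and form an obtuse angle, then comparing factors in (C1) or (C2) gives $s_\beta\alpha\in\Sigma$. So $\Sigma$ contains all positive roots. For a simple root $\gamma$, choose a neighbouring simple root $\gamma'$ that is at least as long, and put $\alpha=s_\gamma\gamma'$. The $U_{\alpha-\gamma}$-component of $[u_\alpha,\psi(u_{-\gamma})]$ determines $\psi(u_{-\gamma})$, so $-\gamma\in\Sigma$. The elements $u_{\pm\gamma}$ generate $\Gamma$, and hence $\psi=\iota$.
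\end{proof}

By Lemma~\ref{lift}, this proves Step~1 in case (i) for every type except ${}^2A_6$.

\subsection{The case \texorpdfstring{${}^2A_6$}{2A6}}
Here we use a finitely generated subgroup $\Delta\supseteq\iota(\Gamma)$ of $E(R)$. By Section~\ref{subsec:lift}, it suffices to verify (H1) and (H2) for a homomorphism $\psi\colon\Delta\to\PGL_7(A)$ that reduces to $f$, with $A$ Artinian. Let $A^7=M_0\oplus M$ be the decomposition (F) for $\psi(u_{12}u_{21}^{-1})$. The summands have ranks $3$ and $4$.

In both cases below, $\Delta$ contains the groups $x_{ij}(P)$ for a finitely generated $\theta$-invariant subring $P$. These groups generate a finitely generated subgroup, by (C1). If $d\in P_\theta\cap\m$, then (C1) and nilpotency give
\begin{equation}\label{deep}
\psi(x_{ij}(d^NP))=1\qquad\text{for large }N.
\end{equation}

\emph{Kinds \textup{(U)} and \textup{(R)}.} Choose $a\in R$ with $s=a+\bar a\in1+\m$. Put $P=\Z[a,\bar a]$, $d=1-s^2$ and $t=(s,sa)\in\A(R)$. Let $\Delta$ be generated by all $x_{ij}(P)$ and $x_i(t)$. By (C2) it contains all $x_i(P\cdot t)$. Put
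\[
\Delta_0=\psi\langle x_{\pm3}(P\cdot t)\rangle,\qquad\Delta_1=\psi\langle x_{i,\pm3}(P),\ x_i(P\cdot t)\mid i=1,2\rangle .
\]
The group $\Delta_0$ and the element $z$ preserve $M_0$ and $M$. A lift of an element of $\Delta_0$ commutes with a lift of $z$ up to a scalar $c$. Taking determinants on $M_0$ and $M$ gives $c^3=c^4=1$, so $c=1$. The reductions of $\psi(x_{\pm3}(t))$ act on $V_0$ as regular unipotent elements with opposite flags. So $\Delta_0$ is absolutely irreducible on $V_0$, and (H1) follows.

For $i=1,2$ we have $[x_i(t),x_{\pm3}(r\cdot t)]=x_{i,\mp3}(s^2r)$, and $s$ is invertible modulo $d^N$. By \eqref{deep}, $[\Delta_0,\Delta_1]$ contains $\psi(x_{i,\pm3}(P))$. By (C2) it then contains $\psi(x_i(P\cdot t))$. This proves (H2).

\emph{Kind \textup{(W)}.} By hypothesis $R/\m\ne\F_2$, so $k_0\ne\F_2$. Choose $b,c\in R_\theta$ with $d=1-bc(b^2-1)\in\m$. Put $P=\Z[b,c]$, and let $\Delta$ be generated by all $x_{ij}(P)$. By \eqref{deep}, $\psi$ defines a homomorphism on the Steinberg group of type $D_3$ over $P/d^NP$. In this ring $b$ and $b^2-1$ are units. The Steinberg group contains the usual elements $h_\alpha(b)$, which conjugate $x_\beta(r)$ to $x_\beta(b^{(\alpha,\beta)}r)$.

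The elements $h=h_{\e_1+\e_2}(b)$ and $x_{1,-2}(r)$ commute with $u_{12}$ and $u_{21}$. So they act on $M_0$, and their images in $\PGL(M_0)$ are congruent to $1$. Since $[h,x_{1,-2}(r)]=x_{1,-2}((b^2-1)r)$, nilpotency gives (H1). For (H2), let $\Delta_0$ be generated by the image of $h_{\e_3+\e_1}(b)h_{\e_3-\e_1}(b)$, and let $\Delta_1$ be generated by $\psi(x_{i,\pm3}(P))$ for $i=1,2$.

\subsection{The exceptional residual isomorphisms}\label{subsec:exc}
Suppose that case (iii) holds. Triality lifts to $\St_4$. By Lemmas~\ref{H1D} and~\ref{lift}, over a faithfully flat $S_\n$-algebra, the map $\St_4\to\Gamma\to\PGL_9$ given by $\varphi$ is conjugate to the sum of a half-spin and a trivial representation. The element $h_{\e_1-\e_2}(-1)h_{\e_1+\e_2}(-1)$ is trivial in $\Gamma$, but it acts as $-1$ on a half-spin module. So $2=0$ in $S_\n$, and $2s=0$ for some $s\notin\n$. Then $(0,s\bar s)\in\A(S)$, contrary to $\Lambda_\n=0$.

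Now let $\n$ be special. Let $\beta$ be a short root and $\delta=\tau\beta$. In characteristic $2$, let $D_\beta$ be generated by the elements $u_{\tau\alpha}$ with $\alpha$ long and orthogonal to $\beta$. This is the group $\Omega_6^+(2)\cong\SL_4(2)$ inside the derived group $\SL(V)$ of $L_\delta$, where $\dim V=6$. We have $\g_{\pm1}\cong\bigwedge^3V$ and $\g_0/kh_\delta\cong\mathfrak{pgl}(V)$. We claim that
\begin{equation}\label{inv}
\textstyle(\bigwedge^3V)^{D_\beta}=0,\qquad\text{and the centralizer scheme of $D_\beta$ in $\PGL(V)$ is trivial.}
\end{equation}
By its weights, $\bigwedge^3V$ has composition factors of dimensions $6,6,4,4$, which proves the first claim. The second holds because $D_\beta$ is perfect and absolutely irreducible on $V$.

\begin{lemma}\label{two}
If $\operatorname{char}k=2$ and $\psi\colon\Gamma\to G(A)$ satisfies $\psi\equiv\iota^\tau$, then $2=0$ in $A$.
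\end{lemma}

\begin{proof}
Put $z=x_\delta(1)$, and let $C$ be the centralizer of $u_\beta$ in $\Gamma$. The group $\iota^\tau(C)$ contains $D_\beta$, and it contains $u_\gamma$ for every long $\gamma$ at angle $60^\circ$ to $\delta$. By Lemma~\ref{cent}(a) and \eqref{inv}, the $D_\beta$-invariants of $\g_k/(z-1)\g_k$ come from $\g_{-2}$. This line is moved by $u_\gamma$. So $C$ has no nonzero invariants in this quotient.

We claim that an element congruent to $1$ conjugates $\psi(u_\beta)$ to $z$. By induction on the length of $A$, we may assume that $\psi(u_\beta)=(1+Y)z$ with $Y\in\g_k\otimes I$, where $I$ is a minimal ideal. Let $g\in\psi(C)$. Since the centralizer of $z$ is smooth, $g=(1+Y')g_0$, where $Y'\in\g_k\otimes I$ and $g_0$ commutes with $z$. Commutation with $\psi(u_\beta)$ gives $(g-1)Y=(z-1)Y'$. Hence $Y\in(z-1)(\g_k\otimes I)$, which proves the claim.

The same holds for $-\beta$. Elements congruent to $1$ lie in $Q_\delta P_{-\delta}$, and $Q_\delta$ centralizes $z$. So we may assume that $\psi(u_\beta)=x_\delta(1)$ and $\psi(u_{-\beta})=x_{-\delta}(b)$. The relation $u_\beta u_{-\beta}^{-1}u_\beta=u_{-\beta}^{-1}u_\beta u_{-\beta}^{-1}$, computed in $\SL_2\subseteq G$, gives $b=1$. Hence $\psi(\beta^\vee(-1))=\delta^\vee(-1)$.

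Let $\alpha$ be a long root at angle $45^\circ$ to $\beta$. Then $u_\alpha$ commutes with $\beta^\vee(-1)$. The element $\psi(u_\alpha)\equiv u_{\tau\alpha}$ lies in a big cell, and it has a unit coordinate at a root $\xi$ with $\langle\xi,\delta^\vee\rangle=1$. Conjugation by $\delta^\vee(-1)$ both fixes and negates this coordinate. So $2=0$.
\end{proof}

By Section~\ref{subsec:lift} and Krull's intersection theorem, $2=0$ in $S_\n$.

Next, $\m$ is special for $\varphi^{-1}$. Otherwise Lemma~\ref{coef} below, which does not depend on this section, applies to a conjugate of the reduction of $\varphi^{-1}$; the target is a field with trivial involution. It shows that $\bar\varphi^{-1}$ is conjugate to a field embedding on all of $\bar E_\n$. So $\bar\varphi^{-1}$ preserves root elements. This is false, since $\bar\varphi(u_\beta)$ is a root element for short $\beta$ and $u_\beta$ is not.

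Therefore $2=0$ in $R_\m$ too, and $2=2d$ for some $d\in\m\cap R_\theta$. Let $\psi\colon E(R)\to G(S')$ be as in Section~\ref{subsec:lift}. Let $I$ be the smallest ideal of $S'$ modulo which all $\psi(x_\alpha(2))$ are trivial; it is finitely generated. By (C1), each $x_\alpha(2)$ has the form $[x_\beta(\pm2),x_\gamma(d)]$, and $\psi(x_\gamma(d))\equiv1$. So $I=0$ by Nakayama's lemma.

Thus the elements $\psi(u_\alpha)$ satisfy the Steinberg relations over $\F_2$, which define $F_4(2)$ \cite[Theorem~9]{St}. Composing with the automorphism $\tau^{-1}$ of $F_4(2)$ gives a homomorphism $\Gamma\to G(S')$ congruent to $\iota$. Proposition~\ref{H1} and Lemma~\ref{lift} apply to it. This completes Step~1.

\subsection{Descent}\label{subsec:descent}
Let $Y_1\subseteq G_S$ be the closed subscheme of elements that conjugate $\iota$ to $\varphi\iota$. In type $E$ define $Y_2\subseteq G_{S/2S}$ in the same way for $\iota^\tau$, and otherwise put $Y_2=\varnothing$.

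Suppose the type is not even. By Step~1 and Lemma~\ref{cent}(c), over a faithfully flat extension of each $S_\n$, one of the two schemes is the whole base and the other is empty. So $Y_1\sqcup Y_2\to\Spec S$ is an isomorphism. This gives a decomposition $S=S_1\times S_2$ and a unique conjugating element $g\in G(S)$. The maximal ideals of $S_2$ are the special ones, so the decomposition is $\theta$-invariant. By uniqueness, $\sigma(g)=g$.

In the even type, the same reasoning shows that $Y_1$ is a $\mathbb G_m$-torsor. Replacing $Se_0$ by an invertible module $L$ twists this torsor by $L$. So for a suitable $L$ there is an algebra isomorphism $g\colon\End(S^{2m}\oplus L)\to M_{2m+1}(S)$ that carries $\iota$ to $\varphi\iota$.

Pull back the adjoint involution along $g$, and call it $*$. It commutes with conjugation by every $\gamma\in\Gamma$, so $\gamma^*\gamma$ is a scalar that depends multiplicatively on $\gamma$. Since $\Gamma$ is perfect, $\gamma^*=\gamma^{-1}$. From $E_{il}=(u_{ij}-1)(u_{jl}-1)$ we get $E_{il}^*=E_{-l,-i}$, and by taking products this holds for all nonzero $i,l$. Regard $v\in L$ as the endomorphism that sends $e_{-1}$ to $v$ and kills $L$ and the other $e_i$. Define $\langle v,w\rangle$ by $v^*w=-\langle v,w\rangle E_{1,-1}$. This form is hermitian, and it is nondegenerate because $*$ is bijective. The involution $*$ agrees with the adjoint involution of $V_L$ on the $E_{il}$, on $L$, and hence on its image $L^*$. These generate the algebra, so the two involutions coincide. This completes Step~2.

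\section{The Images of \texorpdfstring{$x_\alpha(t)$}{x(t)}}\label{sec:xt}

\subsection{The odd type and types $D$, $E$}

\begin{lemma}\label{coef}
Suppose the type is not even. Let $\psi\colon E(R)\to G_\sigma(S)$ be a homomorphism with $\psi\iota=\iota$. Then $\psi(x_\alpha(t))=x_\alpha(\mu t)$ for an additive map $\mu\colon R\to S$ satisfying \eqref{norm}. In the odd type and in type $E$, the map $\mu$ is multiplicative.
\end{lemma}

\begin{proof}
By Lemma~\ref{graded}, $\psi(X_\alpha(R))\subseteq X_\alpha(S)$. For each $\xi\in\Phi$ with $\xi\ne\bar\xi$, define an additive map $\mu_\xi$ by
\[
\psi(x_\xi(t)x_{\bar\xi}(\bar t))=x_\xi(\mu_\xi t)\,x_{\bar\xi}(\overline{\mu_\xi t}).
\]
The Weyl elements of $\Gamma$ are fixed by $\psi$. They permute these roots $\xi$ transitively and change the parameters only by signs. So $\mu_\xi=\mu$ does not depend on $\xi$. Comparing $\xi$ with $\bar\xi$ shows that $\mu$ commutes with the involutions. Likewise one map $\mu_0\colon R_\theta\to S_\theta$ serves all long roots.

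Now (C2) gives $\mu(ct)=\mu_0(c)\mu(t)$ and $\mu_0(t\bar t)=\mu(t)\overline{\mu(t)}$. Since $\mu(1)=1$, the map $\mu_0$ is the restriction of $\mu$. In $C_m$ and $F_4$ there is a subsystem $A_2$ of short roots, and there (C1) gives multiplicativity.
\end{proof}

If $S_2=0$, apply the lemma to $\psi$ and $\psi^{-1}$. Then $\mu$ is bijective. This proves parts (a) and (c) of Theorem~\ref{MT1}, and part (d) when $S_2=0$.

\subsection{The even type}
Now $\psi\colon E(R)\to E(L)$ is an isomorphism with $\psi\iota=\iota$. By Lemma~\ref{graded}, applied to $\psi$ and $\psi^{-1}$, it maps each root subgroup onto the corresponding one. By (C1), one ring isomorphism $\mu$ serves all $x_{ij}$. It commutes with the involutions, because $x_{ij}(r)=x_{-j,-i}(-\bar r)$.

Write $\psi(x_i(t))=x_i(\nu^{(i)}t)$. By (C2) with $r=1$, the map $\nu=\nu^{(i)}$ does not depend on $i$, and its second component is $\mu(t_2)$. For general $r$, (C2) gives $\nu(r\cdot t)=\mu(r)\cdot\nu(t)$. Finally, (C3) gives $\nu_1(0,r-\bar r)=0$. So $(\mu,\nu)$ is a Heisenberg isomorphism, which proves part~(b).

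\subsection{The special factor}
In type $E$, let $R=R_1\times R_2$ be the decomposition given by Step~2 for $\varphi^{-1}$. By Proposition~\ref{max} and perfectness, $E(S_i)$ is the smallest normal subgroup of $E(S)$ that lies in no $N_\n$ with $\n\in\Spec S_i$. Special ideals correspond to special ideals by Section~\ref{subsec:exc}. Hence $\psi(E(R_i))=E(S_i)$.

We may therefore assume that $R=R_2$ and $S=S_2$. Both rings have characteristic $2$, and $\psi(u_\alpha)=u_{\tau\alpha}$. We claim that $\psi(X_\beta)\subseteq TU_{\tau\beta}$ for every $\beta$.

If $\beta$ is long, then $\psi(X_\beta)$ commutes with $u_\gamma$ for all long $\gamma$ with $(\gamma,\tau\beta)\ge0$, and the claim follows as in Lemma~\ref{graded}. If $\beta$ is short, put $\delta=\tau\beta$. An element of $\psi(X_\beta)$ commutes with $u_\delta$ and with $D_\beta$. So it lies in $P_\delta$, and its components in $L_\delta$ and $Q_\delta$ both commute with $D_\beta$. By \eqref{inv}, they lie in $T$ and $U_\delta$, respectively.

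Every root of $F_4$ lies in a subsystem $A_2$, so (C1) removes the $T$-component as before. The same applies to $\psi^{-1}$. Thus $\psi(X_\beta(R))=X_{\tau\beta}(S)$.

Orthogonal long root subgroups commute. Hence so do orthogonal short root subgroups, over both rings. By (C3), both involutions are trivial. Let $\alpha$ be long and $\beta$ short, at angle $135^\circ$. Write $\psi(x_\beta(t))=x_{\tau\beta}(\kappa t)$ and $\psi(x_{\alpha+2\beta}(t))=x_{\tau(\alpha+2\beta)}(\lambda t)$. The maps $\kappa,\lambda\colon R\to S$ are bijective, and (C2) with $c=1$ gives $\lambda(t^2)=\kappa(t)$. So $R$ is perfect, and by symmetry so is $S$. Then $\tau$ is an automorphism of $E(S)$, and Lemma~\ref{coef} applies to $\tau^{-1}\psi$ and its inverse. This completes Step~3 and the proof of Theorem~\ref{MT1}.

\section{Proof of Theorem~\ref{MT2} and Proposition~\ref{sharp}}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{MT2}]
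\emph{Adjoint elementary groups.} The odd type is Theorem~\ref{MT1}(a). In the other types let $a\in R$ satisfy $a+\bar a=1$. Neither ring has a nonzero quotient of characteristic $2$ on which $\theta$ acts trivially. So the hypothesis for ${}^2A_6$ holds, and $e=0$ in type $E$.

In the even type, $v=\nu_1(1,a)$ satisfies $\langle v,v\rangle=1$, so it identifies $L$ with $S$. Every $t\in\A(R)$ has the form $t_1\cdot(1,a)\oplus(0,c)$ with $c=-\bar c$, and then $c=ac-\overline{ac}$. Hence $\nu_1(t)=\mu(t_1)v$, and $(\mu,\nu)$ is induced by $\mu$.

In type $D$, put $\omega(t,u)=\mu(tu)-\mu(t)\mu(u)$. This map is symmetric, biadditive, and $R_\theta$-semilinear in each variable. We have $\omega(1,t)=0$, and $\omega(a,a)=0$ because $a^2=a-a\bar a$. So $\omega$ vanishes on $R_\theta+R_\theta a$. This module contains $(a-\bar a)^2R$, as one sees on multiplying the identity
\[
(a-\bar a)t=(t-\bar t)a+(a\bar t-\bar at)
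\]
by $a-\bar a$. Since $(a-\bar a)^2=1-4a\bar a$, the map $\omega$ is killed by $(1-4\mu(a\bar a))^2$. Also $\omega(t,t)=0$, because $t^2=(t+\bar t)t-t\bar t$, and hence $2\omega=0$. So $\omega=0$.

\smallskip
\emph{The elementary subgroup is preserved.} We adapt an argument of Vaserstein~\cite{Va}. Let $p\colon G_\pi\to G$ be the central isogeny. The group $E_\pi(R)$ is the commutator subgroup of $p^{-1}(E(R))$. By Proposition~\ref{normal}, it is therefore stable under all $i_g$. Its centralizer in $G_\pi(R)$ is $\ker p$. This follows from Lemma~\ref{cent}(c), using $x_1(1,a)$ in the even type.

Let $\varphi\colon H\to H'$ be an isomorphism, and put $F=p\varphi(E_\pi(R))$. This group is normalized by $E(S)$. Suppose that it does not contain $E(S)$. Then $[F,E(S)]\subseteq F\cap E(S)\subseteq N_\n$ for some $\n$. The image of $F$ modulo $\n$ is abelian by Lemma~\ref{cent}(c), and it is perfect, so it is trivial.

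Let $\Gamma_\pi\subseteq E_\pi(R)$ be generated by the $u_\alpha$, and let $I\subseteq\n$ be the smallest ideal modulo which $p\varphi(\Gamma_\pi)$ is trivial. Since $\Gamma_\pi$ is finitely generated and perfect, $I$ is finitely generated and $I=I^2$. It is also $\theta$-invariant. So $I=eS$ for an idempotent $e=\bar e\ne1$. As $E_\pi(R)$ is the normal closure of $\Gamma_\pi$, the group $F$ is trivial modulo $e$.

Therefore $\varphi(E_\pi(R))$ commutes with the nontrivial perfect group $E_\pi((1-e)S)$ modulo $\ker p$. By perfectness it commutes with it exactly. This is impossible, since the centralizer of $E_\pi(R)$ in $H$ is abelian. So $F\supseteq E(S)$. Taking commutators gives $\varphi(E_\pi(R))\supseteq E_\pi(S)$, and by symmetry equality holds.

\smallskip
\emph{Conclusion.} Modulo centres, $\varphi$ induces an isomorphism $E(R)\to E(S)$, which has the form $i_g\circ\mu$. The map $\varphi_1=(i_g\mu)^{-1}\varphi\colon H\to G_{\pi,\sigma}(R)$ is the identity on $E_\pi(R)$ modulo the centre. By perfectness it is the identity on $E_\pi(R)$. For $x\in H$, the element $x^{-1}\varphi_1(x)$ then centralizes $E_\pi(R)$, so it is central. Hence it depends multiplicatively on $x$, and $\varphi$ is standard.
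\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) Suppose that a standard automorphism $i_g\circ\mu$ fixes $\iota(\Gamma)$ pointwise. Then $g$ centralizes $\Gamma$. By Lemma~\ref{cent}(c), in the even type the automorphism preserves the set of elements $x_i(0,t_2)$, and in type $D$ it is a ring automorphism. This remains true if $g$ is allowed to lie over an extension ring, as in~\cite{BM1}.

For the even type take $R=\F_2[x,\bar x]/(x,\bar x)^2$. Then $\A(R)=(x,\bar x)\times R_\theta$, with componentwise addition. Put $\nu(t_1,t_2)=(t_1+xt_2,t_2)$. Then $(\mathrm{id},\nu)$ is a Heisenberg automorphism that sends $x_i(0,1)$ to $x_i(x,1)$.

For type $D$ take $R=\F_2[x,\bar x,y,\bar y]/(x,\bar x,y,\bar y)^3$. Let $\lambda(t)$ be the sum of the coefficients of $xy$, $x\bar y$, $\bar xy$, $\bar x\bar y$ in $t$. Then $\lambda(ct)=c(0)\lambda(t)$ for $c\in R_\theta$. So $\mu(t)=t+\lambda(t)x\bar x$ is a norm automorphism. It is not multiplicative, since $\mu(xy)\ne\mu(x)\mu(y)$.

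(b) For $R=\Z/4$ we may regard $E(R)$ as a subgroup of $\SL_7(R)$. Its reduction $y\mapsto\bar y$ maps it, and also $\iota(\Gamma)$, onto $\Omega_6^+(2)$, which is the alternating group of degree $8$. The elements $x_i(2,0)$ generate a normal subgroup isomorphic to the natural module $V=\F_2^6$.

The permutation module gives a nonsplit extension $0\to V\to\F_2^8/\F_2\to\F_2\to0$. So there is a cocycle $c$ with values in $V$ that is not a coboundary. Then $\varphi(y)=c(\bar y)y$ is an automorphism of $E(R)$. Suppose it had the form in Theorem~\ref{MT1}(b). Since $\Gamma$ is perfect, $\varphi\iota$ would be conjugate to $\iota$ in $\GL_7(R)$. So it would fix a unimodular vector, which we may take to be $e_0+2v$ with $v\in V$. This means that $c(\bar y)=v-\bar yv$, a contradiction.

(c) Let $G$ be adjoint of type $D_4$. The quadratic form of the lattice $E_8$ is split over $\Z/4$. So the rotation subgroup of $W(E_8)$, taken modulo $\pm1$, maps to $G(\Z/4)$. Reduction modulo $2$ is the classical isomorphism of this group with $G(\F_2)=\Omega_8^+(2)$. Hence
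\[
G(\Z/4)\cong\g_{\F_2}\rtimes G(\F_2)\cong G(\F_2[\epsilon]).
\]
The commutator subgroups are the groups $E(R)$ and $E(S)$ of type ${}^2D_4$ for $R=(\Z/4)^2$ and $S=\F_2[\epsilon]^2$, with the involutions that interchange the factors. These rings are not isomorphic even as additive groups.
\end{proof}

\end{document}
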